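\documentclass[oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GG}{\mathbb G}
\newcommand{\HH}{\mathbb H}
\newcommand{\JJ}{\mathbb J}
\newcommand{\LL}{\mathbb L}
\newcommand{\MM}{\mathbb M}
\newcommand{\TT}{\mathbb T}
\newcommand{\n}{\mathbf n}
\newcommand{\bt}{\mathbf t}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
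\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Hh}{H}

\begin{document}

\title[Rigidity of joinings of higher rank torus actions]{A short proof of the rigidity of joinings of higher rank torus actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Einsiedler and Lindenstrauss that ergodic joinings of higher rank torus actions on $S$-arithmetic quotients of semisimple or perfect groups are algebraic. It uses neither leafwise measures nor the high and low entropy methods.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

A single diagonalizable element acting on a homogeneous space typically behaves like a Bernoulli shift, and two such systems can be coupled in a great many ways. With two or more commuting elements almost all of this freedom disappears: Einsiedler and Lindenstrauss \cite{EL19} proved that every ergodic coupling then comes from an algebraic subgroup. The purpose of this paper is to give a short proof of their theorem.

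The couplings in question are the joinings of Furstenberg \cite{Fur67}. Given measure preserving $\Z^d$-actions on probability spaces $(X_i,m_i)$, $i=1,\dots,r$, a \emph{joining} is a probability measure on $X_1\times\dots\times X_r$ that is invariant under the diagonal action and has marginals $m_1,\dots,m_r$. Knowing all joinings lets one pass from equidistribution in each factor to equidistribution in the product; see \cite{AES} for an arithmetic example and \cite{Aka} for a survey.

Building on work of Katok and Spatzier \cite{KatokSpatzier}, Kalinin and Spatzier \cite{KalininSpatzier} classified joinings on compact quotients of semisimple groups under the assumption that every one-parameter subgroup is ergodic for the joining itself. Einsiedler and Lindenstrauss \cite{EL07} removed this assumption for a class of actions to which the high entropy method of Einsiedler and Katok \cite{EK} applies. Their proof of the general case \cite{EL19} combines the product structure of leafwise measures, an Abramov--Rokhlin formula for coarse Lyapunov subgroups, the high entropy method, and the low entropy method of \cite{EL08}. These give invariance under some unipotent subgroup. Measure rigidity for unipotent groups and an induction then finish the argument. Of all these tools we retain only measure rigidity for unipotent groups, and we apply it once.

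We work in the setting of \cite{EL19}, except that we write lattices on the right. Let $S$ be a finite set of places of $\Q$, let $\Q_S=\prod_{\sigma\in S}\Q_\sigma$ with $\Q_\infty=\R$, and let $\mathcal O_S$ be the ring of $S$-integers. Let $\GG$ be a connected linear algebraic $\Q$-group whose radical is unipotent; all perfect groups are of this kind. An \emph{$S$-arithmetic quotient} of $\GG$ is a space $X=G/\Gamma$, where $G$ has finite index in $\GG(\Q_S)$ and $\Gamma<G\cap\GG(\Q)$ is a lattice commensurable with $\GG(\mathcal O_S)$. Its Haar probability measure is denoted by $m_X$.

\begin{definition}
The quotient $X$ is \emph{saturated by unipotents} if $m_X$ is ergodic for the subgroup generated by the unipotent elements of $\GG(\Q_S)$.
\end{definition}

\begin{definition}
A probability measure on $X$ is \emph{algebraic over $\Q$} if it is the $gMg^{-1}$-invariant measure on an orbit $gM\Gamma$, where $g\in G$ and $M\le G$ has finite index in $\MM(\Q_S)$ for a $\Q$-subgroup $\MM\le\GG$.
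\end{definition}

\begin{definition}
A proper homomorphism $a:\Z^d\to G$ is of \emph{class-$\cA'$} if its image is simultaneously diagonalizable at each place of $S$, with positive eigenvalues at the real place, and with eigenvalues in $\lambda_p^{\Z}$ at each finite place $p$, for some $\lambda_p\in\Q_p^\times$ with $|\lambda_p|_p\neq1$.
\end{definition}

\begin{theorem}[{\cite[Thm.~1.4]{EL19}}]\label{main}
Let $r,d\ge2$. For $i=1,\dots,r$ let $X_i=G_i/\Gamma_i$ be an $S$-arithmetic quotient, saturated by unipotents, of a semisimple $\Q$-almost simple group $\GG_i$, and let $a_i:\Z^d\to G_i$ be a proper homomorphism. Assume that $a=(a_1,\dots,a_r)$ is of class-$\cA'$. Then every ergodic joining of the $\Z^d$-actions on the spaces $(X_i,m_{X_i})$ is algebraic over $\Q$.
\end{theorem}

The product structure of the space plays no role in our argument, which gives the following statement at no extra cost.

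\begin{theorem}\label{general}
Let $X=G/\Gamma$ be an $S$-arithmetic quotient of $\GG$, let $d\ge2$, let $a:\Z^d\to G$ be of class-$\cA'$, and put $A=a(\Z^d)$. Let $\pi_i:\GG\to\LL_i$, $i=1,\dots,r$, be surjective $\Q$-homomorphisms onto semisimple $\Q$-almost simple groups such that the identity component of $\bigcap_i\ker\pi_i$ is unipotent. Assume that each $\pi_i\circ a$ is proper and that each of the $S$-arithmetic quotients $X_i=\pi_i(G)/\pi_i(\Gamma)$ is saturated by unipotents. If an $A$-invariant and ergodic probability measure $\mu$ on $X$ projects to $m_{X_i}$ for every $i$, then $\mu$ is algebraic over $\Q$.
\end{theorem}

Theorem~\ref{main} is the case where the $\pi_i$ are the coordinate projections. Theorem~\ref{general} also contains \cite[Thm.~1.6]{EL19}, on measures that project to Haar measure modulo the unipotent radical, and the classification for perfect groups:

\begin{corollary}[{\cite[Thm.~1.7]{EL19}}]\label{perfect}
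Theorem~\ref{main} remains true for connected perfect $\Q$-groups $\GG_i$, provided that the projection of $a_i$ to every $\Q$-almost simple factor of $\GG_i$ is proper.
\end{corollary}

\subsection{The method}
Suppose for simplicity that some $a_0\in A\setminus\{e\}$ lies on the wall of a weight, so that it commutes with the corresponding unipotent subgroup $U$. Let $V$ be the stable subgroup of $a_0$, and let $\nu_x$ be the $a_0$-ergodic components of the joining $\mu$. By the Hopf argument,
\[
\nu_{uvx}=u\nu_x\qquad(u\in U,\ v\in V).
\]
We do not know that $a_0$ is ergodic for $\mu$, and we do not try to prove it. The point is that $a_0$ is ergodic on every factor, so that \emph{each $\nu_x$ still projects to Haar measure}. Take $b\in A$ close to the direction of $a_0$, with stable subgroup $UV$. An entropy count for $b$, relative to the decomposition $\mu=\int\nu_x\,d\mu$, shows that a single component must contain many pairs $x$, $uvx$ with $u\ne e$. For such a pair $\nu_x=\nu_{uvx}=u\nu_x$, and this is unipotent invariance. The count produces enough invariance to project onto the image of $U$ in each factor, which makes an induction unnecessary.

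Several of the ingredients are borrowed. Moving along a wall to obtain invariance is the idea of Katok and Spatzier \cite{KatokSpatzier}. Computing entropy relative to a factor attached to a wall goes back to Rudolph \cite{Rudolph}, and the closest precedents are \cite{EL03,EL18}, where the factor is generated by leafwise measures. There the relative entropy is controlled by an entropy inequality or by symmetry of entropy, whereas here it is controlled by the independence of the factor from each marginal. The use of entropy to exploit a Haar marginal is from \cite{EL07,EL19}, where it shows that the \emph{support} of a leafwise measure projects onto the whole coarse Lyapunov subgroup. We obtain the same conclusion for the \emph{invariance group}. Idempotent limits of Koopman operators are a classical tool (cf.~\cite{Fur81}), Lemma~\ref{stabilizer} is a variant of recurrence arguments in \cite{KatokSpatzier,MT,EK}, and the partition in Lemma~\ref{partition} is Ma\~n\'e's \cite{Mane}, used on homogeneous spaces in \cite[\S9]{MT}.

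\section{Notation and preliminaries}\label{prelim}

\subsection{Weights}
Embed $\GG$ in $\GL_N$, and choose at each $\sigma\in S$ a basis in which $A=a(\Z^d)$ is diagonal. Conjugation by $a(\n)$ multiplies any given matrix entry at the place $\sigma$ by $\chi(\n)$, for some character $\chi:\Z^d\to\Q_\sigma^\times$. The linear form on $\R^d$ extending $\log|\chi|_\sigma$ is called a \emph{weight}, and $\Phi$ is the finite set of nonzero weights. The Lie algebra $\fg=\bigoplus_\sigma\fg_\sigma$ of $G$ is the sum of the weight spaces $\fg^\alpha$, $\alpha\in\Phi\cup\{0\}$. The class-$\cA'$ assumption has the following two consequences.
\begin{enumerate}
\item[(A1)] If $|\chi(\n_j)|_\sigma\to1$, then $\chi(\n_j)\to1$.
\item[(A2)] If $a'\in A$ and $\mathfrak s\le\fg_\sigma$ is a subspace, then $\Ad(a')^k\mathfrak s$ converges in the Grassmannian, as $k\to\infty$, to an $a'$-invariant subspace.
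\end{enumerate}
For (A2), note that on every exterior power of $\fg_\sigma$ distinct eigenvalues of $\Ad(a')$ have distinct absolute values.

By a \emph{Zariski connected unipotent subgroup} we mean a group $\prod_\sigma\exp\mathfrak s_\sigma$, where each $\mathfrak s_\sigma\le\fg_\sigma$ is a $\Q_\sigma$-subalgebra of nilpotent matrices. Such a group is divisible, hence lies in every finite index subgroup of $\GG(\Q_S)$.

An element $b=a(\n)$ is \emph{regular} if $\alpha(\n)\neq0$ for all $\alpha\in\Phi$. Its centralizer $G^0$ is then the centralizer of $A$. Let $G^+$ and $G^-$ be the Zariski connected unipotent subgroups corresponding to the weights that are positive, respectively negative, at $\n$. Multiplication maps $G^+\times G^0\times G^-$ homeomorphically onto an open subset of $G$. Since $G$ is unimodular, its Haar measure on this subset is the product of a left Haar measure on $G^+G^0$ and a Haar measure on $G^-$.

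\subsection{Mixing}
We use the following standard form of the Howe--Moore theorem.

\begin{lemma}\label{mixing}
Let $L/\Gamma_L$ be an $S$-arithmetic quotient, saturated by unipotents, of a semisimple $\Q$-almost simple group $\LL$. Then the matrix coefficients of $L$ on the orthogonal complement of the constants in $L^2(L/\Gamma_L)$ vanish at infinity.
\end{lemma}

\begin{proof}
For each $\sigma\in S$ and each isotropic almost simple $\Q_\sigma$-factor of $\LL$, consider the group $F$ generated by the unipotent $\Q_\sigma$-points of that factor. These groups are normal in $L$. Their product $L_u$ is the group generated by all unipotent elements, and it is cocompact in $L$. By strong approximation in the simply connected cover \cite[II.6.8]{Margulis}, the closure of each $F\Gamma_L$ contains $L_u$. Hence an $F$-invariant function on $L/\Gamma_L$ is $L_u$-invariant, and so constant. The Howe--Moore theorem \cite{HM} states that the matrix coefficients of a unitary representation of $L_u$ vanish at infinity if none of the factors $F$ fixes a nonzero vector. By cocompactness they vanish at infinity on $L$ too.
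\end{proof}

\subsection{Measure rigidity for unipotent groups}
The one deep result we need is Ratner's measure classification \cite{Ratner91}, extended to products of local fields in \cite{Ratner95,MT}, in the arithmetic form due to Tomanov.\footnote{In \cite{Tomanov} it is assumed that $\infty\in S$. If $\infty\notin S$, then $\GG(\Z)$ is finite because $\Gamma$ is discrete. As $\GG$ has no characters, $\GG(\R)$ is then compact, and one applies the theorem to an ergodic lift of $\eta$ to $(G\times\GG(\R))/\Gamma$.}

\begin{theorem}[{\cite[Thm.~2]{Tomanov}}]\label{ratner}
Let $X=G/\Gamma$ be an $S$-arithmetic quotient of $\GG$, let $H\le G$ be generated by one-parameter unipotent subgroups, and let $\eta$ be an $H$-invariant and ergodic probability measure on $X$. Then there are a $\Q$-subgroup $\MM\le\GG$, a subgroup $M\le G$ of finite index in $\MM(\Q_S)$, and $g\in G$, such that $H\le gMg^{-1}$ and $\eta$ is the $gMg^{-1}$-invariant probability measure on the closed orbit $gM\Gamma$.
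\end{theorem}

\section{Conditional measures along a wall}\label{wall}

The heart of the paper is the following proposition, which is proved in this section and the next.

\begin{proposition}\label{invariance}
Let $X=G/\Gamma$, $d\ge2$ and $A=a(\Z^d)$ be as in Theorem~\ref{general}. Let $\pi:\GG\to\LL$ be a surjective $\Q$-homomorphism, put $L=\pi(G)$, and assume that the $\Z^d$-action on $L/\pi(\Gamma)$ is mixing for the Haar measure $m$. Let $\mu$ be an $A$-invariant and ergodic probability measure on $X$ with $\pi_*\mu=m$. Then for every $\alpha\in\Phi$ the measure $\mu$ is invariant under an $A$-normalized Zariski connected unipotent subgroup $H$, contracted by an element of $A$, such that $\pi(H)\supseteq\pi(\exp\fg^\alpha)$.
\end{proposition}

Here $\pi$ also denotes the induced map $X\to L/\pi(\Gamma)$.

Since $d\ge2$, there is a nonzero $\bt\in\R^d$ with $\alpha(\bt)=0$. This is our only use of the rank assumption. Choose a regular element $b=a(\n_0)$ such that $\alpha(\n_0)<0$, and such that $\beta(\n_0)$ has the sign of $\beta(\bt)$ for all $\beta\in\Phi$ with $\beta(\bt)\ne0$. These conditions define a nonempty open cone, so they can be met by an integer vector. Let $G^\pm$ and $G^0$ be the groups attached to $b$, and put
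\[
U=\exp\Bigl(\bigoplus_{\beta(\bt)=0,\ \beta(\n_0)<0}\fg^\beta\Bigr),
\qquad
V=\exp\Bigl(\bigoplus_{\beta(\bt)<0}\fg^\beta\Bigr).
\]
Then $G^-=U\ltimes V$ and $\exp\fg^\alpha\subseteq U$.

\subsection{Averaging along the wall}
If $\bt\in\Z^d$, the next lemma follows from Birkhoff's theorem, with $\nu_x$ the ergodic components of $a(\bt)$. The proof we give also covers irrational $\bt$.

\begin{lemma}\label{components}
There are an $A$-invariant $\sigma$-algebra $\cY$, a conull set $X'\subseteq X$, and a version $(\nu_x)_{x\in X'}$ of the conditional measures of $\mu$ given $\cY$, such that:
\begin{enumerate}
\item[(i)] $\pi_*\nu_x=m$ for a.e.\ $x$;
\item[(ii)] if $x\in X'$, $z\in G^0U$ and $v\in V$, then $zvx\in X'$ and $\nu_{zvx}=z\nu_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sets
\[
\Lambda_j=\{\n\in\Z^d:\ \|\n-\tau\bt\|<1/j\text{ for some real }\tau>j\}
\]
are nonempty by Dirichlet's theorem. They decrease with $j$, eventually avoid any finite set, and satisfy $\Lambda_{2j}+\Lambda_{2j}\subseteq\Lambda_j$. Let $T_\n f=f\circ a(\n)$ on $L^2(\mu)$, and let $\cC_j$ be the closed convex hull of $\{T_\n:\n\in\Lambda_j\}$ in the weak operator topology. Multiplication of operators is separately continuous, so $\cC_{2j}\cC_{2j}\subseteq\cC_j$. Thus $\bigcap_j\cC_j$ is a nonempty compact semigroup with separately continuous multiplication. Every such semigroup contains an idempotent \cite{Ellis}; call it $E$.

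Being an idempotent contraction, $E$ is an orthogonal projection. It is positive and preserves constants and integrals, so its range is a closed sublattice containing the constants. Hence $E$ is the conditional expectation with respect to some $\sigma$-algebra $\cY$. As $E$ commutes with all $T_\n$, this $\sigma$-algebra is $A$-invariant.

For $f\in L^2(m)$, mixing says that $T_\n(f\circ\pi)\to\int f\,dm$ weakly as $\n\to\infty$. Therefore $E(f\circ\pi)=\int f\,dm$, which gives (i).

Fix a dense sequence $(f_k)$ in $C_0(X)$. A convex set of operators has the same weak and strong closure. So there are finite convex combinations $E_j=\sum_{\n\in\Lambda_j}c_j(\n)T_\n$ with $\|E_jf_k-Ef_k\|_2<2^{-j}$ for $k\le j$. Then $E_jf_k\to Ef_k$ a.e.\ for every $k$. This means that the weak$^*$ limit
\[
\nu_x=\lim_{j\to\infty}\sum_{\n\in\Lambda_j}c_j(\n)\,\delta_{a(\n)x}
\]
exists for a.e.\ $x$ and is the conditional measure of $\mu$ given $\cY$. Let $X'$ be the set of all $x$ for which the limit exists and is a probability measure.

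As $j\to\infty$ we have, uniformly in $\n\in\Lambda_j$, that $\beta(\n)\to0$ if $\beta(\bt)=0$ and $\beta(\n)\to-\infty$ if $\beta(\bt)<0$. With (A1) this gives $a(\n)\,zv\,a(\n)^{-1}\to z$. Hence for $f\in C_0(X)$ the difference $f(a(\n)zvx)-f(za(\n)x)$ tends to zero uniformly in $\n\in\Lambda_j$, and (ii) follows.
\end{proof}

Changing $\cY$ by null sets, we take it to be the $\sigma$-algebra generated by the map $x\mapsto\nu_x$. Note that (ii) includes the relation $\nu_{a'x}=a'\nu_x$ for $a'\in A$.

\subsection{The invariance group}

\begin{lemma}\label{stabilizer}
There is an $A$-normalized Zariski connected subgroup $H\le U$ with the following property for a.e.\ $x$: the measure $\nu_x$ is $H$-invariant, and if $cu\,\nu_x=\nu_x$ with $c\in G^0$ and $u\in U$, then $u\in H$. In particular $\mu$ is $H$-invariant.
\end{lemma}

\begin{proof}
By Poincar\'e recurrence in the space of probability measures on $X$, almost every $\nu=\nu_x$ is recurrent under every $a'\in A$. Fix such a $\nu$. The measure $a'^k\nu$ is invariant under $a'^k\Stab(\nu)a'^{-k}$. Passing to the limit along a sequence of $k\to\infty$ with $a'^k\nu\to\nu$, we obtain:
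\begin{equation}\label{recurrence}
\text{if $g_k\in\Stab(\nu)$ for all large $k$ and $a'^kg_ka'^{-k}\to g$, then $g\in\Stab(\nu)$.}
\end{equation}
If $cu\in\Stab(\nu)$, then $b^kcub^{-k}\to c$. So $c$, and hence $u$, lies in $\Stab(\nu)$. It remains to study the closed group $H_\nu=\Stab(\nu)\cap U$.

Write $U=\prod_\sigma U_\sigma$, and let $J_\sigma\le U_\sigma$ be the Zariski closure of the projection of $H_\nu$. We claim that $J_\sigma\le H_\nu$. By (A2), applied to the Lie algebra of $J_\sigma$, the limits $J_\sigma^\pm=\lim_{k\to\infty}b^{\pm k}J_\sigma b^{\mp k}$ exist and have the same dimension as $J_\sigma$. It suffices to show that one of them lies in $H_\nu$, since it is then contained in $J_\sigma$ and so equal to it.

Let $\sigma=\infty$. Choose a finitely generated subgroup of $H_\nu$ whose real projection is Zariski dense in $J_\infty$. That projection has cocompact closure in $J_\infty$ \cite[Thm.~2.1]{Rag}. The $p$-adic projections are bounded, as is every finitely generated unipotent $p$-adic group. Hence $J_\infty\subseteq\Omega H_\nu$ for a compact set $\Omega\subseteq U$. Write $g\in J_\infty^+$ as $\lim b^k\omega_kh_kb^{-k}$ with $\omega_k\in\Omega$ and $h_k\in H_\nu$. Since $b^k\omega_kb^{-k}\to e$, \eqref{recurrence} gives $g\in H_\nu$.

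Let $\sigma=p$. Given $h\in H_\nu$, we may now remove its real component. Since $\Z$ is dense in the product of the rings $\Z_q$ over the primes $q\in S$, the closed group generated by the remaining element contains $\exp(\Z_p\log h_p)$. Thus $H_\nu\cap U_p$ is the whole projection of $H_\nu$ to $U_p$, and the Lie algebra of this closed subgroup contains the logarithms of all its elements. It is therefore open in $J_p$. Write $g\in J_p^-$ as $\lim b^{-k}g_kb^k$ with $g_k\in J_p$. Then $g_k\to e$, so $g_k\in H_\nu$ for large $k$, and \eqref{recurrence} gives $g\in H_\nu$.

We have shown that $H_\nu=\prod_\sigma J_\sigma$. For $a'\in A$, \eqref{recurrence} now shows that $J_\sigma$ contains the $a'$-normalized group $\lim a'^kJ_\sigma a'^{-k}$, and by dimension the two coincide. So $A$ normalizes $H_\nu$, and the map $x\mapsto H_{\nu_x}$ is $A$-invariant a.e. For a compact set $C\subseteq U$, the set of $\nu$ with $H_\nu\cap C\ne\emptyset$ is closed, and countably many such conditions determine $H_\nu$. By ergodicity, $H_{\nu_x}$ equals a single group $H$ a.e. Finally, $\mu=\int\nu_x\,d\mu(x)$ is $H$-invariant.
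\end{proof}

\section{Entropy and unipotent invariance}\label{entropy}

We keep the notation of \S\ref{wall}. To prove Proposition~\ref{invariance} it remains to show that $\pi(H)=\pi(U)$. We will see that otherwise the future of a $b$-orbit would reveal too much about its past.

\subsection{A partition}
Let $\|\cdot\|$ be the maximum of the absolute values of the matrix entries over all places, and put $B_\epsilon=\{g\in G:\|g-e\|<\epsilon\}$. There is $\rho>1$ with $bB_\epsilon b^{-1}\subseteq B_{\rho\epsilon}$ for all $\epsilon$. Fix a compact set $K\subseteq X$ with $\mu(K)\ge3/4$. Choose $B=B_\delta$ so small that $g\mapsto gx$ is injective on $B$ for every $x\in K$, and that
\[
B\subseteq\Omega^+\Omega^0\Omega^-
\]
for some compact sets $\Omega^\pm\subseteq G^\pm$ and $\Omega^0\subseteq G^0$. We discard a $b$-invariant null set, so that every visit of a $b$-orbit to $K$ is followed by another.

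\begin{lemma}\label{partition}
There is a countable partition $\cP$ of finite entropy, refining $\{K,X\setminus K\}$, with the following property. Let $x\in K$ and $0\le n\le\infty$. If $b^kx$ and $b^kx'$ lie in the same atom of $\cP$ for all integers $0\le k\le n$, then $x'=gx$ with $b^kgb^{-k}\in B$ for all these $k$.
\end{lemma}

\begin{proof}
Let $K_j$ be the set of points of $K$ with first return time $j$. Lift $K$ to a compact set of matrices. One sees that, for a fixed $s$, the set $K_j$ can be cut into $O(\rho^{sj})$ Borel pieces such that $x'\in B_{\delta\rho^{-j}}x$ whenever $x$ and $x'$ lie in the same piece. Let $\cP$ consist of all these pieces and $X\setminus K$. By Kac's lemma $\sum_jj\mu(K_j)\le1$, so $\cP$ has finite entropy.

Let $x\in K_j$ and let $x'$ be as in the statement. Then $x'=gx$ with $b^kgb^{-k}\in B$ for $0\le k\le j$. If $j\le n$, the same reasoning applies to $b^jx\in K$ and $b^jx'$. By injectivity, the element of $B$ that it produces is $b^jgb^{-j}$. Continue from one return to the next.
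\end{proof}

\subsection{Proof of Proposition~\ref{invariance}}
Consider the past of length $n$, and the future together with $\cY$:
\[
\cP_n=\bigvee_{k=0}^nb^k\cP,\qquad \cF=\cY\vee\bigvee_{k\ge0}b^{-k}\cP .
\]
Put $h=\Hh_\mu(\cP\mid b^{-1}\cF)<\infty$. Since $\cY$ is $b$-invariant, the chain rule gives $\Hh_\mu(\cP_n\mid\cF)=nh$ and
\[
\Hh_\mu(\cP_n\mid\cY)=\sum_{k=0}^n\Hh_\mu\bigl(\cP\bigm|\cY\vee b^{-1}\cP\vee\dots\vee b^{-k}\cP\bigr)=nh+o(n),
\]
because the summands decrease to $h$. Let $\kappa_x$ be the conditional measures of $\mu$ given $\cF$. Subtracting the two entropies, we get
\begin{equation}\label{information}
I_n:=\int\sum_{P\in\cP_n}\kappa_x(P)\log\frac{\kappa_x(P)}{\nu_x(P)}\,d\mu(x)
=\Hh_\mu(\cP_n\mid\cY)-\Hh_\mu(\cP_n\mid\cF)=o(n).
\end{equation}
Assume that $\pi(H)\ne\pi(U)$. We will show that $I_n$ grows linearly.

\subsubsection{The future}
For a.e.\ $x\in K$ and $\kappa_x$-a.e.\ $x'$ we have $\nu_{x'}=\nu_x$ and, by Lemma~\ref{partition}, $x'=gx$ with $b^kgb^{-k}\in B$ for all $k\ge0$. The $G^+$-component of $g$ stays bounded under these conjugations, so it is trivial. Thus $g=cuv$ with $c\in\Omega^0$, $u\in U$, $v\in V$ and $uv\in\Omega^-$. By Lemma~\ref{components}(ii),
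\[
\nu_x=\nu_{x'}=cu\,\nu_x,
\]
so $u\in H$ by Lemma~\ref{stabilizer}. Therefore
\begin{equation}\label{future}
\kappa_x(Dx)=1\quad\text{for a.e.\ }x\in K,\qquad\text{where }D=\Omega^0(\Omega^-\cap HV).
\end{equation}

\subsubsection{The past}
The set $b^nK$ is a union of atoms of $\cP_n$. Let $P$ be one of them and let $y\in P$. Lemma~\ref{partition}, applied to $b^{-n}y\in K$, gives $P\subseteq(B\cap b^nBb^{-n})y$. By uniqueness of the decomposition in $G^+G^0G^-$,
\begin{equation}\label{past}
P\subseteq D_ny,\qquad\text{where }D_n=\Omega^+\Omega^0\,b^n\Omega^-b^{-n}.
\end{equation}

\subsubsection{A volume estimate}
Let $L^\pm$ and $L^0$ be the subgroups of $L$ attached to $\bar b=\pi(b)$, so that $L^\pm=\pi(G^\pm)$. The Lie algebras of $\pi(U)$ and $\pi(V)$ involve different weights. Hence our assumption implies that $Z=\pi(HV)$ is a proper Zariski connected subgroup of $L^-$. It is normalized by $\bar b$, and conjugation by $\bar b$ multiplies the invariant measure on $L^-/Z$ by $e^{-\theta}$ for some $\theta>0$.

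As $G^0$ commutes with $b$ and normalizes $G^-$, we have
\[
\pi(D_nD)\subseteq\Omega_1\cdot\bigl(\bar b^n\Omega_2\bar b^{-n}\,\Omega_3\bigr)
\]
with compact sets $\Omega_1\subseteq L^+L^0$, $\Omega_2\subseteq L^-$ and $\Omega_3\subseteq Z$ independent of $n$. The sets in parentheses stay in a fixed compact subset of $L^-$, and their images in $L^-/Z$ have measure $O(e^{-\theta n})$. So their Haar measure in $L^-$ is $O(e^{-\theta n})$, and the same bound holds for the Haar measure of $\pi(D_nD)$ in $L$. By Lemma~\ref{components}(i) there is thus a constant $C$ such that, for a.e.\ $x$ and all $n$,
\begin{equation}\label{volume}
\nu_x(D_nDx)\le m\bigl(\pi(D_nD)\pi(x)\bigr)\le Ce^{-\theta n}.
\end{equation}

\subsubsection{The contradiction}
For $x\in K$ let $R_x$ be the union of the atoms $P\in\cP_n$ with $P\subseteq b^nK$ and $\kappa_x(P)>0$. Then $\kappa_x(R_x)=\kappa_x(b^nK)$. For a.e.\ $x\in K$ each of these atoms meets $Dx$ by \eqref{future}, so $R_x\subseteq D_nDx$ by \eqref{past}, and $\nu_x(R_x)\le Ce^{-\theta n}$ by \eqref{volume}.

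The integrand in \eqref{information} is a relative entropy, hence nonnegative. For $x\in K$ the log-sum inequality, applied to $R_x$ and its complement, bounds it from below by
\[
\kappa_x(R_x)\log\frac1{\nu_x(R_x)}-\log2\ \ge\ \kappa_x(b^nK)(\theta n-\log C)-\log 2.
\]
Since $K\in\cF$, we have $\int_K\kappa_x(b^nK)\,d\mu=\mu(K\cap b^nK)\ge1/2$. Therefore $I_n\ge\frac12(\theta n-\log C)-\log2$ for large $n$, contradicting \eqref{information}.

Hence $\pi(H)=\pi(U)\supseteq\pi(\exp\fg^\alpha)$. Together with Lemma~\ref{stabilizer}, this proves Proposition~\ref{invariance}.\qed

\section{Classification of ergodic joinings --- proof of Theorem~\ref{general}}\label{classification}

By Lemma~\ref{mixing} and the properness of $\pi_i\circ a$, the $\Z^d$-action on each $X_i$ is mixing. Apply Proposition~\ref{invariance} to every $\pi_i$ and every $\alpha\in\Phi$, and from now on let $H$ denote the group generated by all the resulting subgroups. It preserves $\mu$, is normalized by $A$, and is generated by one-parameter unipotent subgroups. For $\sigma\in S$ let $\HH_\sigma$ be the Zariski closure of its projection to $\GG(\Q_\sigma)$, a connected $\Q_\sigma$-group.

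\begin{lemma}\label{contains}
$A\subseteq\prod_{\sigma\in S}\HH_\sigma(\Q_\sigma)$.
\end{lemma}

\begin{proof}
Fix $\sigma$, and let $\TT$ be the Zariski closure of the projection of $A$ to $\GG(\Q_\sigma)$. The eigenvalues of this projection generate a torsion-free group, so $\TT$ is a torus. It normalizes $\HH_\sigma$. Put $\JJ=\TT\HH_\sigma$.

Let $\fl$ be the Lie algebra of $\LL_i(\Q_\sigma)$, and let $\fl'$ be the sum of those simple ideals of $\fl$ on which $A$ acts nontrivially. The weight spaces of $\fl$ with nonzero weight generate an ideal, which must be $\fl'$. The Lie algebra of $\HH_\sigma$ is generated by vectors of nonzero weight, and by Proposition~\ref{invariance} its image in $\fl$ contains all these weight spaces. So that image is $\fl'$. The Lie algebra of $\pi_i(\TT)$ centralizes the other simple ideals, so it lies in $\fl'$ as well. Hence $\pi_i(\JJ)$ has Lie algebra $\fl'$ and is semisimple or trivial.

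It follows that the radical of $\JJ$ lies in $\bigcap_i\ker\pi_i$, and is therefore unipotent. So $\JJ$ has no nontrivial torus as a quotient. But $\JJ/\HH_\sigma$ is a torus, whence $\TT\le\HH_\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Let $\mu=\int\eta_x\,d\mu(x)$ be the ergodic decomposition with respect to the closure of $H$. Since $A$ normalizes $H$, we have $\eta_{a'x}=a'\eta_x$ a.e.\ for $a'\in A$. By Theorem~\ref{ratner}, almost every $\eta_x$ is the invariant measure on an orbit $gM\Gamma$, with $M$ of finite index in some $\MM(\Q_S)$ and $H\le gMg^{-1}$. Lemma~\ref{contains} then gives
\[
A\subseteq g\,\MM(\Q_S)\,g^{-1},
\]
so a finite index subgroup of $A$ preserves $\eta_x$. The distribution of $\eta_x$ is thus an $A$-ergodic measure for which almost every orbit is finite, and so it is uniform on a single finite orbit. In other words,
\[
\mu=\frac1k\sum_{j=1}^k a'_j\eta
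\]
for some $a'_1,\dots,a'_k\in A$ and one component $\eta$, whose data we denote by $g$, $M$ and $\MM$.

Let $M'$ be the stabilizer of $\mu$ in $G\cap g\MM(\Q_S)g^{-1}$. It contains $A$ and $\bigcap_j(a'_jg)M(a'_jg)^{-1}$, so it has finite index in $g\MM(\Q_S)g^{-1}$. The measure $\mu$ is carried by $g(G\cap\MM(\Q_S))\Gamma$, which is a finite union of $M'$-orbits. These orbits are $A$-invariant, so one of them has full measure, say $M'g'\Gamma$ with $g'\in g(G\cap\MM(\Q_S))$. Then $\mu$ is the $M'$-invariant probability measure on this orbit, and $g'^{-1}M'g'$ has finite index in $\MM(\Q_S)$. Thus $\mu$ is algebraic over $\Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{perfect}]
Put $\GG=\prod_i\GG_i$ and $X=\prod_iX_i$. For Theorem~\ref{main}, apply Theorem~\ref{general} to the coordinate projections. For Corollary~\ref{perfect}, note that a connected perfect group has unipotent radical. Apply Theorem~\ref{general} to the maps from $\GG$ onto the $\Q$-simple factors of the adjoint group of $\GG$ modulo its radical. The identity component of their common kernel is the radical. Each of these maps factors through one of the $\GG_i$, so the corresponding quotient of $X$ is a factor of $X_i$. It is therefore saturated by unipotents, and any joining projects to its Haar measure. The required properness holds by assumption.
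\end{proof}

\end{document}
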